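# Lyapunov Exponent of the Dilute Lorentz Gas without the Dispersing Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-density formula of van Beijeren and Dorfman for the Lyapunov exponent of the two-dimensional Lorentz gas is extended to scatterers that may be soft, focusing or non-convex. The formula is proved at infinite time and in infinite volume, with a power-law error. Each scatterer is assumed to carry a frozen random skin, whose thickness and strength may be exponentially small. No invariant cone, ergodicity or molecular chaos is assumed. At every density, the mean finite-time exponents are shown to converge at a polynomial rate.

---

The Lorentz gas, in which a particle of speed $v$ is deflected by fixed obstacles, is one of the few models of transport whose dynamical instability can be calculated. For random hard disks of radius $a$ and number density $n$, van Beijeren and Dorfman [1] used an extended Lorentz–Boltzmann equation to sharpen Krylov's estimate [2] to

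$$\lambda^+\simeq 2nav\,(1-\ln2-\gamma_E-\ln\tilde n),\qquad \tilde n=na^2, \tag{1}$$

where $\gamma_E$ is Euler's constant. Kinetic theory has since given the next order in the density [3] and the spectrum in higher dimensions [4]. For periodic disks the analogous expansion is a theorem [5].

All of this work uses the fact that a hard disk disperses, so that a diverging beam stays diverging [6]. A typical soft scatterer also focuses, and later collisions can then undo the stretching produced by earlier ones. Positive exponents are known for special potentials that retain an invariant cone [7]. Other potentials produce elliptic islands [8], and motion in Poisson potentials is in general not ergodic [9]. The existing estimates for general soft scatterers [10] are not rigorous. For the standard map the same obstacle was overcome first with noise renewed at each step [11], and recently without noise [12,13]. The sharper of the last two results [13] gives the entropy up to an additive constant, for one explicit family of maps on a compact phase space.

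In this letter we prove the analog of eq. (1), constant term included, for a very general scatterer in an infinite medium. The price is a small imperfection: each scatterer is coated with a thin skin carrying a frozen random potential. The motion remains deterministic. We obtain two results: (1) at any density, the mean finite-time exponent approaches its limit at a polynomial rate; and (2) at low density, that limit is given by an explicit two-term formula. To our knowledge, this is the first proof of such a formula for a random Lorentz gas without an invariant cone.

We set $a$, $v$ and the mass equal to one. The model has three ingredients.

(a) *The core.* An oriented line is written $z=(b,\vartheta)$, where $\vartheta$ is its direction and $b$ is its signed distance from the center of the scatterer. Area means $\mathrm db\,\mathrm d\vartheta$, and $\iota(b,\vartheta)=(-b,\vartheta+\pi)$ is reversal. The core occupies the unit disk and sends incoming to outgoing lines by a map $S$. This may be any area-preserving $C^1$ diffeomorphism between open subsets of full measure in $\{|b|<1\}$. Put $\Theta=\partial\vartheta_{\rm out}/\partial b$. We assume that the mean time spent in the core is at most $C_0$ and that, for some $\kappa>0$ and all $G\ge1$,

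$$\operatorname{area}\{z:\ \|DS\|>G\ \text{ or }\ |\Theta|<1/G\ \text{ or }\ |Sz-\iota z|<1/G\}\le C_0G^{-\kappa}. \tag{2}$$

A circularly symmetric core has $S(b,\vartheta)=(b,\vartheta+\theta(b))$ and $\Theta=\theta'$. It satisfies (2) whenever some positive power of $|\theta'|+|\theta'|^{-1}$ is integrable. We write $\Lambda$ for the average of $\ln|\Theta|$ over $\{|b|<1\}$.

(b) *The skin.* Fix $0<\alpha<1/2$ and put $\beta=\alpha/2$. The centered Gaussian (Matérn) field on the plane with spectral density $(1+k^2)^{-3-\alpha}$ is almost surely $C^{2,\beta}$. Let $\xi$ be this field, conditioned on its $C^{2,\beta}$ norm in $|q|\le2$ being at most the median value. In the annulus $1<|q|<R=1+w$ we place the potential

$$V=\chi\xi,\qquad \chi(q)=(R-|q|)^3(|q|-1)^3,$$

and we put $V=0$ elsewhere. Then $\|V\|_{C^{2,\beta}}\le Cw^3$. The skins of different scatterers are independent of one another and of the positions.

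(c) *The positions.* The centers form either a stationary point process of density $n$ in the plane or a fixed finite set on a flat torus. The disks of radius $R$ are disjoint, and almost every half-line meets infinitely many of them. The main example is the equilibrium hard-disk ensemble used in [1].

A collision is an entry into a disk of radius $R$. The collision map $T$ sends the entry line $z_j$ to the next one, $z_{j+1}$. It preserves area and commutes with translations. It therefore preserves the ensemble $\mathbb P$ in which the medium is viewed from a typical scatterer and $z_0$ is uniform on $\{|b|<R\}$. Brackets denote averages in $\mathbb P$, and an overbar denotes the time average along an orbit of $T$.

Let $\tau$ be the distance between the projections of two successive centers onto the line of flight. Its mean is $\ell=1/(2nR)$, and the time $t_c$ from one collision to the next has mean $\ell+O(1)$. Define

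$$L_N=\langle\ln\|DT^N\|\rangle,\qquad \mu=\lim_{N\to\infty}N^{-1}\ln\|DT^N\|,\qquad \lambda^+=\langle\mu\rangle/\langle t_c\rangle .$$

By Kingman's theorem, $\mu$ exists almost surely and $\langle\mu\rangle=\inf_N L_N/N=\lim_N L_N/N$. The exponent of an orbit per unit time is $\mu/\overline{t_c}$, and $\lambda^+$ is its average in the invariant measure of the flow. Orbits that never leave a core are not counted.

Fix $\gamma$ with $\log_2(3/2+\alpha)<\gamma<1$. Below, $C$ and $c$ are positive constants that depend only on $\alpha,\gamma,\kappa,C_0$, and $w$ is smaller than such a constant.

**Theorem 1.** *At any density and for every $N\ge1$,*

$$0\le \frac{L_N}N-\langle\mu\rangle\le CN^{\gamma-1}\ln\frac{2+\ell}{w}. \tag{3}$$

**Theorem 2.** *Suppose also that $\mathbb P(\tau\le y\ell)\le C_0y$ for all $y>0$ and that $\epsilon=\tilde n+w$ is small. Let $Y=\ln\tau+\ln|\Theta|$, where $\Theta$ is evaluated on the line along which the core is entered, and the second term is omitted if the core is missed. Then*

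$$\langle|\mu-\overline Y|\rangle\le C\epsilon^c\ln\frac1{w\tilde n},\qquad 
\lambda^+=2nav\Big[\langle\ln\tau\rangle+\Lambda+O\Big(\epsilon^c\ln\frac1{w\tilde n}\Big)\Big]. \tag{4}$$

*For equilibrium positions in the plane and $\exp(-\tilde n^{-c})\le w\le\tilde n$,*

$$\boxed{\ \lambda^+=2nav\,\big[\Lambda-\ln2-\gamma_E-\ln\tilde n+O(\tilde n^{c})\big]\ } \tag{5}$$

*and $\mu\ge\frac12\ln(1/\tilde n)$ outside a set of probability $C\tilde n^c$.*

For a hard disk $|\Theta|=2/\sqrt{1-b^2}$, so $\Lambda=1$ and eq. (5) reduces to eq. (1).

Our starting point is the effect of the skin on one collision. Call a trajectory in the potential $V$, with the core removed, a *passage*. Along a passage $|q|^2$ is strictly convex in time, so there is a unique point of closest approach. Let $h(z)$ consist of the angular momentum, signed like $b$, and the direction of motion at this point, for the passage entering along $z$. These are canonical coordinates, so $h$ preserves area. It is a diffeomorphism within $Cw^3$ of the identity in $C^1$.

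The particle hits the core exactly when $h(z)$ lies in $\{|b|<1\}$, and $h(z)$ is then the line along which it does so. Extend $S$ by the identity to the remaining lines. Motion in the skin is reversible, so the coated scatterer has the scattering map $S_V$ below, and in the coordinates $(b,\vartheta)$

$$S_V=\iota h^{-1}\iota\,S\,h,\qquad DT=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}DS_V. \tag{6}$$

Together with (2) and $\langle\tau\rangle=\ell$, this gives

$$\langle\ln^2\|DT\|\rangle^{1/2}\le C\ln(2+\ell). \tag{7}$$

To collision $j$ we attach two *legs*, the incoming lines $\zeta_{2j}=z_j$ and $\zeta_{2j+1}=\iota S_Vz_j$. The *track* of a leg is its passage, stopped at the core or at closest approach. The part of an orbit that lies in the skins is the union of its tracks. Each leg, together with the medium seen from its scatterer, has law $\mathbb P$. Legs on different scatterers are regarded as infinitely far apart.

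The legs $\zeta_{2j+1}$ and $\zeta_{2j+2}$ have opposite directions. For $\omega<1$, eq. (6) shows that $|\zeta_{2j}-\zeta_{2j+1}|\le\omega$ implies $|Shz_j-\iota hz_j|\le2\omega$. Hence, by (2),

$$\mathbb P(|\zeta_m-\zeta_{m+1}|\le\omega)\le C\omega^\kappa\qquad\text{for every }m. \tag{8}$$

The skin is frozen, so it supplies usable randomness only at places that the orbit visits once. The next lemma makes this precise. Fix $K\ge4$ and put

$$u=w/K,\qquad \delta=u^2,\qquad r=3/2+\alpha<2 .$$

A leg is *steep* if $R^2-b^2\ge\delta^2$, which fails with probability at most $\delta^2$. Let $I$ be an interval of at most $K$ indices. A leg $m\in I$ is *$\omega$-isolated in $I$* if it is steep and every other leg in $I$ is at distance greater than $\omega$ from it.

**Lemma.** *There is a constant $A$ such that the following hold for $0<\omega,\omega'<1$.*

*(i) If $I=[m_1,m_2]$ and $m_1<m<m_2$, then*

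$$\mathbb P\big(m\text{ is }\omega\text{-isolated in }I,\ |\zeta_{m_1}-\zeta_{m_2}|\le\omega'\big)\le u^{-A}\big(\omega+\omega'^{\,2}\omega^{-2r}\big).$$

*(ii) If $K=4N$, $I=[-2N,2N-1]$, $D_-=DT^N(z_{-N})$ and $D_+=DT^N(z_0)$, then*

$$\mathbb P\big(0\text{ is }\omega\text{-isolated in }I,\ \|D_+D_-\|\le\omega^{10}\|D_+\|\|D_-\|\big)\le u^{-A}\omega^{\alpha/4}.$$

*Proof.* By stationarity we may take $m=0$. For odd $m$ we first reverse time. This replaces $S$ by $\iota S^{-1}\iota$, which is harmless because (2) is not used in this proof. We may assume $\omega\le u^4$, since otherwise the bounds exceed one for large $A$. Put

$$\rho=\frac{\delta}{8K},\qquad \eta=\frac{\rho\,\omega}{C_1},$$

with $C_1$ a large constant. Then $\omega^2\le\eta\le\omega$ and $\eta\le\rho\delta/C_1$. Fix the positions, a steep line $z_0$, and all skins except the one that $z_0$ enters.

*Splitting the field.* At the cost of a factor 2, we use the unconditioned Gaussian law of $\xi$ and intersect every event with the conditioning event. Write $\xi=\xi_0+W$ as a sum of independent stationary Gaussian fields, where $W$ has spectral density $(\eta^{-2}+k^2)^{-3-\alpha}$. This is possible because that density is smaller than the density of $\xi$.

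The field $W$ has the law of $\eta^{2+\alpha}\xi(q/\eta)$. The $C^2$ norm of $\xi$ on a unit square has all moments, by Fernique's theorem [14]. A union bound over $O(\eta^{-2})$ squares therefore gives

$$|D^lW|\le\eta^{2-l}\qquad(l=0,1,2,\ \ |q|\le2), \tag{9}$$

except with probability $C\eta$. Call a field *admissible* if it satisfies (9) and the conditioning. We now fix $\xi_0$, and may assume that its $C^2$ norm is bounded by $C$.

*Finding a tube that is visited once.* Take Cartesian coordinates $(x,y)$ with origin at the entry point and $x$ along $z_0$. Passages of small slope are graphs $y(x)$, governed with $x$ as time by the Hamiltonian

$$H=-(1-2V-p^2)^{1/2}.$$

Equivalently $y''=F(x,y,y')$, where $F$ and its Lipschitz constant in $(y,y')$ are $O(w^3)$. The passage of $z_0$ thus has $|y'|\le Cw^3x$. By steepness, $\mathrm d|q|/\mathrm dx\le-\delta/4$ on $0\le x\le\delta/2$. Its depth $R-|q|$ consequently lies between $\delta^2/16$ and $\delta$ for $\delta/4\le x\le\delta/2$.

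Let $\bar y(x)$ be the passage of $z_0$ in the potential $\chi\xi_0$, mollified on the scale $\eta$. It does not depend on $W$, and $|\bar y^{(l)}|\le C\eta^{1-l}$ for $1\le l\le4$. By (9) and Gronwall's inequality, the true passage in every admissible field satisfies

$$|y-\bar y|\le Cw^3\eta. \tag{10}$$

For $0\le i<K$, put $x_i=\delta/4+2i\rho$ and define the tube

$$\Gamma_i=\{x_i\le x\le x_i+\rho,\ |y-\bar y(x)|\le2\eta\}.$$

The tubes lie in the skin, and $\chi\ge c\delta^9$ on them.

Suppose that the track of another leg $\zeta$ meets both $\Gamma_i$ and $\Gamma_j$, with $i<j$. Its passage turns by $O(w^3)$ in all, so it is a graph $\tilde y(x)$ of small slope. The radius $|q|$ decreases along a track and is larger on $\Gamma_i$ than on $\Gamma_j$, so this graph is traversed towards increasing $x$.

We have $|\tilde y-y|\le3\eta$ at two abscissas at least $\rho$ apart, so $|\tilde y'-y'|\le6\eta/\rho$ somewhere between them. The Lipschitz bound on $F$ then gives $|\tilde y-y|+|\tilde y'-y'|\le C\eta/\rho$ across the whole disk. Thus $|\zeta-z_0|\le C\eta/\rho\le\omega$, if $C_1$ is large.

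If leg $0$ is $\omega$-isolated, each of the fewer than $K$ other tracks therefore meets at most one tube. Some tube is then *free*: no track with index in $I\setminus\{0\}$ meets it. At the cost of a factor $K$, we fix $i$ and work on the event that $\Gamma_i$ is free.

*Perturbing inside the tube.* Take $\varrho=\rho$ for part (i) and $\varrho=\eta$ for part (ii), and put $X=(x-x_i)/\varrho$. Let $\phi$ be smooth, equal to one on $[-1,1]$ and supported in $(-2,2)$. Let $\psi_1,\psi_2,\psi_3\ge0$ be smooth functions of integral one, supported in $(0,\frac13)$, $(\frac23,1)$ and $(0,1)$ respectively. Define

$$g_j=\frac{y-\bar y}{\varrho}\,\phi\Big(\frac{y-\bar y}\eta\Big)\psi_j(X)\quad(j=1,2),\qquad 
g_3=\frac{(y-\bar y)^2}{2\eta^2}\,\phi\Big(\frac{y-\bar y}\eta\Big)\psi_3(X).$$

The function $g_3$ is used only in part (ii).

The functions $f_j=g_j/\chi$ have support of area at most $4\eta\varrho$, and $|D^lf_j|\le C\delta^{-9}(\eta/\varrho)\eta^{-l}$ for $l\le4$. Their Cameron–Martin norms with respect to $W$ therefore satisfy

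$$\|f_j\|_W^2=\int(\eta^{-2}+k^2)^{3+\alpha}|\hat f_j|^2\frac{\mathrm d^2k}{(2\pi)^2}
\le C\eta^{-6-2\alpha}\sum_{l\le4}\eta^{2l}\|D^lf_j\|_2^2\le\frac1{4\sigma^2},$$

where

$$\sigma=c\,\delta^9\eta^{r}\varrho^{1/2}. \tag{11}$$

The covariance of $W$ dominates $f\otimes f/\|f\|_W^2$ for every nonzero Cameron–Martin function $f$ [14]. It therefore dominates $\sigma^2\sum_jf_j\otimes f_j$. So we can write $W=W_0+\sum_jt_jf_j$, where the $t_j$ are independent centered Gaussians of variance $\sigma^2$, independent of $W_0$.

Fix $W_0$. The potential now depends on $t$ only through the term $\sum_jt_jg_j$, which is supported in the tube. The admissible values of $t$ form a convex set.

In the variables $(y/\varrho,p)$, the linearized motion for $0\le X\le1$ is

$$\frac{\mathrm dU}{\mathrm dX}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\mathcal H\,U,\qquad
\mathcal H=\begin{pmatrix}\varrho^2H_{yy}&\varrho H_{yp}\\ \varrho H_{yp}&H_{pp}\end{pmatrix}
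=\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(w^3). \tag{12}$$

The derivative of the passage with respect to $t_j$ solves the same equation, with zero initial value and the forcing $(H_{pt_j},-\varrho H_{yt_j})$. By (10), the forcing is $(0,-\psi_j)+O(w^3)$ for $j=1,2$, and $O(w^3)$ for $j=3$. The exit state $\Phi(t)=(y/\varrho,p)|_{X=1}$ therefore satisfies

$$\partial_{t_j}\Phi=-(k_j,1)+O(w^3)\quad(j=1,2),\qquad \partial_{t_3}\Phi=O(w^3), \tag{13}$$

with constants $k_1\ge2/3$ and $0\le k_2\le1/3$. The admissible set is convex. Hence $t\mapsto\Phi(t)$ in part (i), and $t\mapsto(\Phi(t),t_3)$ in part (ii), are bi-Lipschitz on it with uniform constants.

*Part (i).* Let $E$ be the set of admissible $t$ for which the tube is free and $|\zeta_{m_1}-\zeta_{m_2}|\le\omega'$. If $E$ is not empty, choose $t^*\in E$. For every $t\in E$, the past orbit back to leg $m_1$ avoids the tube. It is therefore the same as for $t^*$, and so is $\zeta_{m_1}$.

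The future orbit from $\Phi(t)$ up to leg $m_2$ does not return to the tube, so it too is an orbit of the system with parameter $t^*$. In that one system, the state $(y,p)$ at $X=1$ determines an entry line, and hence the leg $m_2$, by an injective area-preserving map. This leg must lie within $\omega'$ of the fixed leg $\zeta_{m_1}$. So the exit states $(y,p)$ with $t\in E$ fill an area of at most $\pi\omega'^{\,2}$.

By (13), $E$ has area at most $C\omega'^{\,2}/\rho$, and hence Gaussian probability at most $C\omega'^{\,2}/(\rho\sigma^2)$. The total probability in (i) is at most $C\eta+CK\omega'^{\,2}/(\rho\sigma^2)$. By (11), this is the stated bound.

*Part (ii).* This is an averaging argument in the spirit of Wegner's estimate [15]. Let $E$ be the set of admissible $t$ for which the tube is free and the inequality in (ii) holds. Write

$$D_+D_-=D_+'\,Q(t)\,D_-',$$

where $Q(t)$ is the solution matrix of (12) from $X=0$ to $X=1$. Then $\|D_-'\|\ge c\|D_-\|$ and $\|D_+'\|\ge c\eta\|D_+\|$. On $E$, the matrix $D_-'$ is constant, and $D_+'$ depends on $t$ only through $\Phi(t)$.

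Let $e$ be a leading unit output singular vector of $D_-'$, and let $e'$ be a leading unit input singular vector of $D_+'$. Then $\|D_+D_-\|\ge\|D_+'\|\|D_-'\|\,|e'\cdot Qe|$. Since $\omega^{10}\le\eta^5$, it follows that $|e'\cdot Q(t)e|\le\eta^3$ on $E$.

Now take $t,\tilde t\in E$ with $\Phi(t)=\Phi(\tilde t)$, and put $\Delta=t_3-\tilde t_3$. The two points share the same $e'$, so

$$|Q(t)e\wedge Q(\tilde t)e|\le C\eta^3. \tag{14}$$

By the bi-Lipschitz property, $|t-\tilde t|\le C|\Delta|$. For $0\le X\le1$ the two passages then differ by $O(\eta|\Delta|)$ in $y$ and by $O(|\Delta|)$ in $p$. Along them $p$ and all the $g_j$ are $O(w^3)$, while

$$\eta\,\partial_yg_j=O(1),\qquad \partial_y^2g_1=\partial_y^2g_2=0,\qquad \eta^2\partial_y^2g_3=\psi_3 .$$

Using also the Hölder continuity of $D^2V$, we obtain

$$\mathcal H(t)-\mathcal H(\tilde t)=\Delta\begin{pmatrix}\psi_3&0\\0&0\end{pmatrix}+O\big(w^3|\Delta|+\eta^{2+\beta}|\Delta|^\beta\big).$$

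Let $U$ and $\tilde U$ be the solutions of (12) for $t$ and $\tilde t$ with initial value $e$. Their Wronskian $U\wedge\tilde U$ vanishes at $X=0$ and has derivative $U^{\mathsf T}[\mathcal H(t)-\mathcal H(\tilde t)]\tilde U$. Both first components equal $e_1+e_2X+O(w^3)$, and $\int\psi_3\,(e_1+e_2X)^2\,\mathrm dX\ge c$. So (14) gives

$$c|\Delta|\le C\eta^3+C\eta^{2+\beta}|\Delta|^\beta .$$

Since $(2+\beta)/(1-\beta)\ge2+3\beta$ and $3\beta<1$, we conclude that $|\Delta|\le C\eta^{2+3\beta}$.

Thus $t_3$ ranges over an interval of length at most $C\eta^{2+3\beta}$ on each level set of $\Phi$ in $E$. For $M\ge1$, the set $E\cap\{|t|\le M\sigma\}$ therefore has volume at most $C(M\sigma)^2\eta^{2+3\beta}$. Here $\sigma=c\delta^9\eta^{2+2\beta}$ by (11). By Chebyshev's inequality, the Gaussian probability of $E$ is at most

$$CM^2\delta^{-9}\eta^\beta+3M^{-2}.$$

Choose $M=\eta^{-\beta/4}$, sum over the tubes, and add the probability that (9) fails. This proves (ii). ∎

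We next show that an orbit almost never returns very close to itself, and deduce Theorem 1. Induction on the length of a loop is also the method of Kaloshin and Hunt [16]. The point here is that part (i) allows the perturbation to be placed at the midpoint of the loop, which halves the length at each step.

Let $K=4N$, $I=[-2N,2N-1]$ and $J=\lceil\log_2K\rceil$. With $B$ a large constant, define

$$\omega_0=u^B,\qquad \omega_{j+1}=u^B\omega_j^{\,r}.$$

Let $\mathcal G_j$ be the event that all legs in $I$ are steep, and that any two whose indices differ by at most $2^j$ are more than $\omega_j$ apart. By (8), $\mathcal G_0$ fails with probability at most $K\delta^2+CKu^{B\kappa}$.

Suppose that $\mathcal G_j$ holds and $\mathcal G_{j+1}$ fails. Then $|\zeta_{m_1}-\zeta_{m_2}|\le\omega_{j+1}$ for some pair with $2^j<m_2-m_1\le2^{j+1}$. The index $m=\lfloor(m_1+m_2)/2\rfloor$ lies strictly between $m_1$ and $m_2$, and within $2^j$ of both. So leg $m$ is $\omega_j$-isolated in $[m_1,m_2]$. By part (i) and a sum over pairs,

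$$\mathbb P(\mathcal G_j\setminus\mathcal G_{j+1})\le K^2u^{-A}(\omega_j+u^{2B})\le2K^2u^{B-A}.$$

On $\mathcal G_J$, leg $0$ is $\omega_J$-isolated in $I$, and part (ii) applies. For $B$ large we conclude that, outside an event of probability $CK^{-2}$,

$$\ln\|D_+\|+\ln\|D_-\|-\ln\|D_+D_-\|\le10\ln\frac1{\omega_J}\le CK^{\log_2r}\ln\frac Kw. \tag{15}$$

The matrix $D_-$ has determinant $\pm1$, so $\|D_-^{-1}\|=\|D_-\|$. The left side of (15) is therefore always between $0$ and $2\ln\|D_-\|$. By (7) and the Cauchy–Schwarz inequality, the exceptional event contributes at most $C\ln(2+\ell)$ to its mean.

By stationarity that mean is $2L_N-L_{2N}$, the doubling defect also used in [12,13]. Hence

$$\frac{L_N}N-\frac{L_{2N}}{2N}\le CN^{\log_2r-1}\ln\frac{N(2+\ell)}w .$$

Summing over $N,2N,4N,\dots$ proves Theorem 1.

We now turn to low densities. Theorem 1 reduces the problem to a finite number of collisions, and for these stationarity is enough. Put $G=\epsilon^{-1/5}$. Call a collision *good* if the core is hit with $\|DS\|\le G$ and $|\Theta|\ge1/G$, and if the following flight has $\tau\ge G^4$. The probability that a collision is not good is at most

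$$C(w+G^{-\kappa}+G^4/\ell)\le C\epsilon^{2c_1},\qquad c_1=\min(1,\kappa)/10 .$$

Consider a tangent vector with $|\mathrm d\vartheta|\le G^{-3}|\mathrm db|$ at a good collision. By (6) it leaves the scatterer with

$$\mathrm d\vartheta'=\Theta\,\mathrm db\,[1+O(1/G)],\qquad |\mathrm db'|\le CG|\mathrm db| .$$

After the flight it has $\mathrm db''=\tau\Theta\,\mathrm db\,[1+O(1/G)]$ and lies in the same cone again. Apply this to the two vectors $(1,0)$ and $(1,G^{-3})$. If $N$ successive collisions are good, we find

$$\Big|\ln\|DT^N\|-\sum_{j<N}Y\circ T^j\Big|\le C\ln G+CN/G .$$

The complementary event has probability at most $CN\epsilon^{2c_1}$. The $L^2$ norms of $Y$ and of $\ln\|DT\|$ are $O(\ln\ell)$. Taking $N=\lceil\epsilon^{-c_1}\rceil$ and using Cauchy–Schwarz gives

$$\frac1N\Big\langle\Big|\ln\|DT^N\|-\sum_{j<N}Y\circ T^j\Big|\Big\rangle\le C\epsilon^c\ln\frac1{\tilde n}. \tag{16}$$

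By subadditivity, $\mu$ is at most the time average of $N^{-1}\ln\|DT^N\|$, and the mean of the difference is $L_N/N-\langle\mu\rangle$. So (3) and (16) give the first assertion in (4). The second follows from $\langle Y\rangle=\langle\ln\tau\rangle+\Lambda/R$ and $\langle t_c\rangle=\ell+O(1)$.

It remains to evaluate $\langle\ln\tau\rangle$ in equilibrium. The Georgii–Nguyen–Zessin identity [17] gives the $k$-point density of the hard-disk state of activity $\mathsf z$. It vanishes if two of the points are closer than $2R$. Otherwise it equals $\mathsf z^k$ times the probability that no center lies within $2R$ of any of the $k$ points, and so lies between $\mathsf z^k(1-Ckn)$ and $\mathsf z^k$. In particular $\mathsf z=n[1+O(n)]$.

The outgoing line is uniform and independent of the positions. The event $\tau>y\ell$ says that a rectangle of sides $2R$ and $y\ell$ along this line contains no further center. By the bounds just given, the factorial moments $F_k$ of the number of such centers satisfy

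$$F_1\le2y,\qquad |F_k-y^k|\le nC^k(y^k+y^{k-1}).$$

The first inequality is the hypothesis of Theorem 2. The second, with inclusion–exclusion, gives $|\mathbb P(\tau>y\ell)-e^{-y}|\le Cne^{Cy}$. We use this for $y\le c\ln(1/n)$ and monotonicity for larger $y$, and obtain an error $O(n^c)$ uniformly in $y$. Since also $\mathbb P(\tau>y\ell)\le1/y$,

$$\langle\ln(\tau/\ell)\rangle=\int_0^\infty\big[\mathbb P(\tau>y\ell)-\mathbf 1_{y<1}\big]\frac{\mathrm dy}y=-\gamma_E+O(n^c).$$

This proves eq. (5), after $c$ is decreased.

Finally, (2) and the bound on short flights give $\langle e^{-c(Y-\ln\ell)}\rangle\le C$. By Jensen's inequality the same holds for $\overline Y$. Markov's inequality and (4) then give the stated lower bound on $\mu$, and the proof of Theorem 2 is complete.

We end with several remarks.

(1) Ordinary soft potentials are covered. Let the core be a nonzero potential $\mathcal U$ that is real-analytic in $|q|^2\in[0,1]$ and vanishes at $|q|=1$. Suppose that $\nu=|q|^2(1-2\mathcal U)$ has positive derivative with respect to $|q|^2$. An example is $\mathcal U=\mathcal U_0(1-|q|^2)^4$ with small $\mathcal U_0$ of either sign. With $f(\nu)=\frac12\,\mathrm d\ln(1-2\mathcal U)/\mathrm d\nu$, the classical deflection integral becomes, up to sign,

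$$\theta(b)=4b\sqrt{1-b^2}\int_0^1f\big(b^2+(1-b^2)y^2\big)\,\mathrm dy .$$

So $\sqrt{1-b^2}\,\theta'(b)$ is analytic on $[-1,1]$. It is not identically zero, because $f$ has a zero of at most finite order at $\nu=1$. Condition (2) follows. Since $\theta(0)=\theta(1)=0$, the derivative $\theta'$ changes sign, and the scatterer both focuses and defocuses.

(2) On a torus, with a $C^3$ core potential below the energy, the flow is $C^{1+\beta}$. Pesin's formula [18] then says that the Kolmogorov–Sinai entropy of Liouville measure on the colliding orbits equals their mean exponent. The mean of $t_c$ is $\ell+O(1)$ for every realization of the skins, so eq. (4) also gives this entropy, averaged over the skins. In the plane, $\lambda^+$ is the quantity identified with the entropy in [1].

(3) The skin is a real hypothesis, and we do not prove eq. (5) with $w=0$ for a general core. Its limited smoothness is also used, since summability in Theorem 1 needs $r<2$. For bare hard disks the skin can be dropped, because Sinai's cone [6] takes the place of Theorem 1. In transverse coordinates at impact, $DT$ is then, up to sign, a nonnegative matrix with corner entry $1+s|\Theta|$, where $s\ge\tau-2$ is the free path. Hence $\mu\ge\overline{\ln(1+s|\Theta|)}$, and (16) supplies the matching upper bound on $\langle\mu\rangle$. This yields eq. (1) itself.

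(4) Theorem 1 needs no diluteness. At any density, a single finite-time average $L_N/N$ that exceeds the right side of (3) proves that the exponent is positive on a set of positive measure. Higher dimensions, and the open systems also treated in [1], are not considered here.

---

[1] H. van Beijeren and J. R. Dorfman, Phys. Rev. Lett. **74**, 4412 (1995).

[2] N. S. Krylov, *Works on the Foundations of Statistical Physics* (Princeton University Press, 1979).

[3] H. V. Kruis, D. Panja and H. van Beijeren, J. Stat. Phys. **124**, 823 (2006).

[4] H. van Beijeren, A. Latz and J. R. Dorfman, Phys. Rev. E **57**, 4077 (1998); A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 036209 (2004).

[5] N. Chernov, J. Stat. Phys. **88**, 1 (1997); F. P. Boca and A. Zaharescu, Commun. Math. Phys. **269**, 425 (2007).

[6] Ya. G. Sinai, Russ. Math. Surv. **25**, 137 (1970).

[7] A. Knauf, Commun. Math. Phys. **110**, 89 (1987); V. Donnay and C. Liverani, Commun. Math. Phys. **135**, 267 (1991).

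[8] V. Donnay, Ergod. Theory Dyn. Syst. **16**, 975 (1996); D. Turaev and V. Rom-Kedar, Nonlinearity **11**, 575 (1998).

[9] A. Knauf and C. Schumacher, *Classical motion in random potentials*, arXiv:1111.3559.

[10] J. C. Kimball, Phys. Rev. E **63**, 066216 (2001); P. V. Elyutin, *Lyapunov exponent for a gas of soft scatterers*, arXiv:nlin/0406005. The latter writes the stability matrices in terms of $\theta'(b)$ and the distance between centers, as in eq. (6).

[11] A. Blumenthal, J. Xue and L.-S. Young, Ann. Math. **185**, 285 (2017).

[12] OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026), github.com/openai/math.

[13] S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.

[14] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

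[16] V. Kaloshin and B. Hunt, Ann. Math. **165**, 89 (2007).

[17] H.-O. Georgii, Commun. Math. Phys. **48**, 31 (1976); X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).

[18] Ya. B. Pesin, Russ. Math. Surv. **32**, 55 (1977); R. Mañé, Ergod. Theory Dyn. Syst. **1**, 95 (1981).
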